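\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\cal C}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{An Optimal Factorization of the Contracted Path Integral of the Discrete Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The contracted path integral solution of the discrete master equation is brought into product form. Every path probability, however small, is represented with relative error $\eps$ by a product of edge weights in one acyclic graph. The size of the graph is a polynomial in the number of states and the path length times $\exp[O(\ln^2(1/\eps))]$, whatever the rates, and this dependence on $\eps$ is optimal. The representation yields the $k$ most probable paths up to a factor $1+\eps$, and a truncation of the path integral whose error is within $1+\eps$ of the best possible with $k$ paths. Finding the most probable path exactly is shown to be NP-hard. Under the exponential time hypothesis, the dependence of the running time on $\eps$ is optimal up to a factor $\ln\ln(1/\eps)$ in the exponent.
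\end{abstract}
\maketitle

\section*{Introduction}

Random jump processes in physics, chemistry and biology are commonly modelled by a master equation \cite{WF}. Often one wants to know along which sequence of states the system has reached its present state. \textsc{Helbing} \cite{Hel} contracted the path integral of \textsc{Haken} \cite{Hak} to a sum over such sequences and found the probability of each of them. This representation was developed further in \cite{HM,Sun}.

In general the sum has infinitely many terms, and its use depends on finding the large ones. The proposal of \cite{Hel} is to keep the paths whose mean occurrence time lies within a few standard deviations of the given time. This rule does not rank the paths. For equal total rates it depends on their length only, and for a \textsc{Poisson} process it discards the only path to any sufficiently rare state. \textsc{Levin}, \textsc{Lefebvre} and \textsc{Perkins} \cite{LLP} find the most probable path exactly by pruning dominated paths, and their method is used to decode hidden \textsc{Markov} models \cite{Liu}. It terminates, but to our knowledge neither a polynomial time approximation nor a hardness result is known for the problem. (Maximizing over states and dwell times together is a different problem \cite{Per}.) The obstacle is that a path probability is not a product of factors belonging to the single transitions.

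The {\em factorized path integral} derived below removes this obstacle (Result A). It gives an approximation scheme for the dominant paths and a nearly optimal truncation of the path integral (Result B). We then prove that its size has the optimal dependence on the accuracy (Result C), and that, under a standard hypothesis, no other method can do much better (Result D).

Several tools are borrowed. We shift the rates as in the saddle point method \cite{Dan}. Sums of independent variables were classified by their first moments by \textsc{Daskalakis} and \textsc{Papadimitriou} \cite{DP}. \textsc{Diakonikolas}, \textsc{Kane} and \textsc{Stewart} \cite{DKS} obtained covers of the optimal size $\exp[\Theta(\ln^2(1/\eps))]$ for sums of integer variables by \textsc{Fourier} and geometric arguments, which are the closest relatives of ours. Rectangle arguments are standard in communication complexity \cite{KN}. For related stochastic path and knapsack problems there are quasi-polynomial algorithms \cite{NKBM} and approximation schemes with an {\em additive} error in the probability \cite{LY,De}. An additive error does not suffice here, since path probabilities are usually exponentially small.

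\section*{The factorized path integral solution}

Consider $N$ states with time independent transition rates $w(x'|x)$, total rates $w_x:=\sum_{x'(\ne x)}w(x'|x)$, and $\Lambda:=\max_x w_x$. The master equation is
\begin{equation}
\frac{dp(x,t)}{dt}=\sum_{x'(\ne x)}w(x|x')p(x',t)-w_x\,p(x,t)\,.
\end{equation}
A {\em path} is a sequence $\C=x_0\to\dots\to x_n$ with $x_j\ne x_{j-1}$, $p(x_0,t_0)>0$, and $w(\C):=\prod_{j=1}^n w(x_j|x_{j-1})>0$. In all derivations $\tau:=t-t_0$ is the unit of time. The solution of \cite{Hel} then reads
\begin{equation}
p(x,t)=\sum_{\C:\;x_n=x}p(\C)\,,\qquad
p(\C)=p(x_0,t_0)\,w(\C)\,F(-w_{x_0},\dots,-w_{x_n})\,,
\label{path}
\end{equation}
where $F$ is the divided difference of the exponential function \cite{dB},
\begin{equation}
F(z_0,\dots,z_n):=\frac1{2\pi\ii}\oint\frac{\e^u\,du}{\prod_j(u-z_j)}
=\sum_{k=0}^\infty\frac{h_k(z)}{(n+k)!}
=\frac1{n!}\,{\rm E}\exp\Big(\sum_j z_jT_j\Big)\,.
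\label{F}
\end{equation}
Contours enclose all poles, $h_k$ is the complete homogeneous symmetric polynomial, and $T$ is uniformly distributed on the simplex $T_j\ge0$, $\sum_jT_j=1$. We will use three consequences of (\ref{F}):
\begin{itemize}
\item[(F1)] Adding $c$ to all arguments multiplies $F$ by $\e^c$, and $\e^{\min z_j}\le n!\,F\le\e^{\max z_j}$.
\item[(F2)] The derivatives of $\ln F$ are cumulants of a distribution on the simplex. Hence its first, second and third directional derivatives are bounded by $\|v\|$, $\|v\|\|v'\|$ and $8\|v\|^3$, where $\|\cdot\|$ is the maximum norm of the direction.
\item[(F3)] For $0\le z_j\le\Lambda$ the series starts with $1/n!$, and its terms lie between $0$ and $\Lambda^k/(n!\,k!)$. By (F1), $O(\Lambda+\ln(1/\eps))$ terms therefore give any single $p(\C)$ with relative error $\eps$.
\end{itemize}

Now take a directed acyclic graph with a source, a sink and positive edge weights, whose other nodes are labelled by states. A {\em route} from the source to the sink spells a sequence of states, and its weight is the product of its edge weights. We call the graph an {\em $\eps$-factorization up to length $\ell$} if its routes spell every path with $n<\ell$ exactly once, spell nothing else, and satisfy
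\begin{equation}
\e^{-\eps}p(\C)\le\prod_{\text{edges of the route of }\C}\text{weight}\le\e^{\eps}p(\C)\,.
\label{fact}
\end{equation}
Throughout, $0<\eps\le1/2$ and $L:=\ln(1/\eps)$, and all constants in $O(\cdot)$ are absolute. In statements on running times the data are rational numbers of total bit length $I$.

\medskip\noindent
{\bf Result A.} {\em Every master equation has an $\eps$-factorization up to length $\ell$ with at most $(N\ell)^{O(1)}\e^{O(L^2)}$ nodes. It can be constructed deterministically in time ${\rm poly}(I,\ell,\Lambda\tau)\,\e^{O(L^2)}$.}
\medskip

The derivation has three steps. We shift the rates so that the mean occurrence time of a given path is almost $\tau$. We then show that the non-product part of $p(\C)$ is determined by $O(L)$ rounded numbers. Finally we let these numbers label the nodes of the graph.

{\em Shifting the rates.} Let $[y]_\kappa:=\kappa\lceil y/\kappa\rceil$ denote rounding up to a multiple of $\kappa$. Fix a path with $n<\ell$, let $w_*$ be its smallest total rate, and put
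\begin{equation}
a_x(b):=\frac{b}{1+(w_x-w_*)b}\,,\qquad
\mu(b):=\sum_{j=0}^na_{x_j}(b)\,,\qquad
\widehat\mu(b):=\sum_{j=0}^n[a_{x_j}(b)]_\kappa
\end{equation}
with $\kappa:=1/(50\ell^2)$. We have $b\le\mu(b)\le\ell b$ and $0<\mu'(b)\le\ell$, and $\widehat\mu$ is nondecreasing. So there is exactly one multiple $b\in(0,1]$ of $\kappa$ with
\begin{equation}
\widehat\mu(b-\kappa)<1\le\widehat\mu(b)\,.
\label{b}
\end{equation}
It satisfies $|\mu(b)-1|\le\ell\kappa$. This gives $b\ge49/(50\ell)$ and hence $|\mu(b)-1|\le b/49$.

With $c:=1/b-w_*$ we have $a_x:=a_x(b)=1/(w_x+c)$, and (F1) turns (\ref{path}) into
\begin{equation}
p(\C)=p(x_0,t_0)\,a_{x_0}\prod_{j=1}^n\big[w(x_j|x_{j-1})\,a_{x_j}\big]\cdot\e^{c}f_\C(1)\,.
\label{tilt}
\end{equation}
Here $f_\C$ is the density of $\sum_ja_{x_j}E_j$ with independent exponential variables $E_j$ of mean one. It is the occurrence time distribution of \cite{Hel} for the shifted total rates $w_x+c$.

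To normalize its width, define the integer $i\ge0$ by
\begin{equation}
4^i\le\sum_j[a_{x_j}^2/b^2]_{1/\ell}<4^{i+1}\,,
\label{lambda}
\end{equation}
and put $\lambda:=2^ib$ and $\alpha_x:=a_x/\lambda$. The unrounded sum in (\ref{lambda}) is at least one, and rounding adds at most one. Writing $\alpha_j$ for $\alpha_{x_j}$, we obtain
\begin{equation}
0<\alpha_j\le1\,,\qquad
\frac12\le\sum_j\alpha_j^2\le4\,,\qquad
\Big|\sum_j\alpha_j-\frac1\lambda\Big|\le\frac1{49}\,.
\label{norm}
\end{equation}

Let $\gamma\le1/2$ be the reciprocal of an integer, $\delta:=\gamma^9$, and $K:=\lceil9\ln(1/\delta)\rceil$. Let $\rho$ be the larger of $\delta$ and the $K$th largest entry of $(\alpha_j)$, with $\rho:=\delta$ if there are fewer than $K$ entries. An entry is {\em small} if $\alpha_j\le\delta$, {\em medium} if $\delta<\alpha_j\le\rho$, and {\em large} if $\alpha_j>\rho$. There are fewer than $K$ large entries and, by (\ref{norm}), at most $4/\delta^2$ medium ones. We call $(w_*,b,\lambda,\rho)$ the {\em frame} of the path. Since $w_*$ is one of the $w_x$, and $\rho$ is $\delta$ or one of the $\alpha_x$, there are only $(N\ell)^{O(1)}$ candidate frames.

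{\em Comparing two paths.} Suppose that $\C$ and $\tilde\C$ have the same frame and that
\begin{itemize}
\item[(a)] their sums $\sum_j\alpha_j$ differ by at most $\delta$, and so do their sums $\sum_j\alpha_j^2$;
\item[(b)] for $3\le k\le K$, their sums of $(\alpha_j/\rho)^k$ over the medium entries differ by at most $4\delta$;
\item[(c)] their large entries can be paired so that partners differ by at most $\delta$.
\end{itemize}
We claim that
\begin{equation}
\ln f_\C(1)-\ln f_{\tilde\C}(1)=O(\gamma)\,.
\label{compare}
\end{equation}
Let $f$ and $\tilde f$ be the densities of $\sum_j\alpha_jE_j$ for the two paths. As $f_\C(1)=f(1/\lambda)/\lambda$, we have to compare them at the point $1/\lambda$.

Both are log-concave, being convolutions of log-concave densities. A log-concave density $g$ with mean zero and variance one satisfies $g\le1$ and gives mass at least $1/\e$ to each side of the origin \cite[Lemmas 5.4 and 5.5]{LV}. By \textsc{Chebyshev}'s inequality, each of the intervals $[-4,-1/4]$ and $[1/4,4]$ then has mass at least $1/\e-1/4-1/16>1/20$. Each therefore contains a point with $g\ge1/75$. Consequently $1/75\le g\le1$ on $[-1/4,1/4]$, and the concave function $\ln g$ has slope at most $20\ln75$ in modulus on $[-1/5,1/5]$. By (\ref{norm}), the point $1/\lambda$ lies within a tenth of a standard deviation of the mean of $f$. Thus
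\begin{equation}
f(1/\lambda)\ge1/150\,,\qquad f(1/\lambda+z)-f(1/\lambda)=O(|z|)\quad\text{for all real }z\,,
\label{reg}
\end{equation}
and likewise for $\tilde f$. Convolution with a \textsc{Gauss}ian of variance $\gamma^2$ changes these values by $O(\gamma)$ only. In terms of the characteristic functions $\phi$ and $\tilde\phi$ this gives
\begin{equation}
|f(1/\lambda)-\tilde f(1/\lambda)|\le O(\gamma)+\frac1{2\pi}\int dy\;|\phi(y)-\tilde\phi(y)|\,\e^{-\gamma^2y^2/2}\,.
\label{smooth}
\end{equation}
The range $|y|>\gamma^{-2}$ contributes $O(\e^{-1/(2\gamma^2)})$. So (\ref{compare}) follows once we show $|\phi-\tilde\phi|=O(\gamma^2)$ for $|y|\le\gamma^{-2}$.

Recall that $\phi(y)=\prod_j(1-\ii\alpha_jy)^{-1}$. If $\rho|y|>1/2$, then $\rho>\delta$, so both paths have $K$ entries of size at least $\rho$. In this case $|\phi|,|\tilde\phi|\le(5/4)^{-K/2}\le\delta$. If $\rho|y|\le1/2$, we write
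\begin{equation}
\ln\phi(y)=\ii y\sum_j\alpha_j-\frac{y^2}2\sum_j\alpha_j^2+\sum_j\psi(\alpha_jy)\,,\qquad
\psi(z):=-\ln(1-\ii z)-\ii z+\frac{z^2}2\,.
\end{equation}
Since $\psi'(z)=-\ii z^2/(1-\ii z)$, we have $|\psi'(z)|\le z^2$ and $|\psi(z)|\le|z|^3/3$ for real $z$. The difference $\ln\phi-\ln\tilde\phi$ has four parts:
\begin{itemize}
\item The first two terms give $O(\delta\gamma^{-4})$, by (a).
\item The small entries of either path give at most $\delta|y|^3\sum_j\alpha_j^2=O(\gamma^3)$.
\item The large entries give at most $K\delta|y|^3=O(\gamma^2)$, by (c).
\item For the medium entries we cut $\psi(z)=\sum_{k\ge3}(\ii z)^k/k$ after the $K$th term. By (b) they give at most $4\delta+8\delta^{-2}2^{-K}=O(\delta)$.
\end{itemize}
Both logarithms have nonpositive real part, so $|\phi-\tilde\phi|\le|\ln\phi-\ln\tilde\phi|=O(\gamma^2)$. This proves (\ref{compare}).

{\em Building the graph.} Fix a candidate frame and consider any path whose states satisfy $w_x\ge w_*$. Its {\em signature} in this frame consists of the following data, where the sums run along the path:
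\begin{itemize}
\item[(i)] the number of visited states, the numbers of visits with $w_x=w_*$ and with $\alpha_x=\rho$, and the three sums in (\ref{b}) and (\ref{lambda});
\item[(ii)] the sums of $[\alpha_x]_{\delta/\ell}$ and of $[\alpha_x^2]_{\delta/\ell}$;
\item[(iii)] for $3\le k\le K$, the sum of $[(\alpha_x/\rho)^k]_{\delta^3}$ over the medium entries;
\item[(iv)] the multiset of the values $[\alpha_x]_\delta$ of the large entries.
\end{itemize}
We allow a signature if the number of visited states is at most $\ell$, the sums (iii) are at most $4/\delta^2$, and (iv) has fewer than $K$ elements. There are $\ell^{O(1)}\delta^{-O(K)}$ allowed signatures.

When a state is appended to a path, the new signature depends only on the old one and on that state. Parts (i) and (iv) tell whether the frame is the path's own. If it is, the signatures of the path and of all its initial pieces are allowed. Two paths with the same own frame and the same signature satisfy (a), (b) and (c).

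The nodes of the graph are the triples (frame, state $x$ with $w_x\ge w_*$, allowed signature), as far as they can be reached by the following edges. In each frame the source is joined to the node of each one-state path $x_0$, with weight $p(x_0,t_0)a_{x_0}$. Appending $x'$ after $x$ is an edge of weight $w(x'|x)a_{x'}$, if this weight is positive. A node is joined to the sink if its signature shows that the frame is the path's own. That edge gets the weight $\e^cf_\C(1)$ of one path $\C$ leading to the node, computed within a factor $\e^{\pm\eps/2}$ from (\ref{tilt}) and (F3).

Every path with $n<\ell$ has exactly one frame and therefore exactly one route. If $\gamma$ is a sufficiently small multiple of $\eps$, then (\ref{tilt}) and (\ref{compare}) give (\ref{fact}). Moreover $\delta^{-O(K)}=\e^{O(L^2)}$, and each node takes polynomial work. This completes the proof of Result A.

\section*{Dominant paths and computational methods}

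Let a set of permitted states and a set of final states be given. A path is {\em admissible} if it visits permitted states only and ends in a final state. This covers the paths contributing to one $p(x,t)$, as well as the `desired' and `catastrophic' paths of \cite{Hel}. To find $k$ dominant admissible paths one can proceed as follows:
\begin{itemize}
\item[1.] Let $p_{\min}$ be the smallest positive initial probability and $w_{\min}$ the smallest positive rate. Put
\[
q:=p_{\min}\min(1,w_{\min})^{kN}\e^{-\Lambda}/(kN)!\,,\qquad
\ell:=\lceil\max(kN,\,2\e\Lambda,\,\log_2(1/q))\rceil\,.
\]
\item[2.] Construct an $\eps$-factorization up to length $\ell$. Remove the nodes whose state is not permitted, and the edges into the sink from nodes whose state is not final.
\item[3.] Go through the nodes in topological order. At each node keep the $k$ heaviest routes from the source, chosen among the extensions of the routes kept at its predecessors.
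\item[4.] Output the paths $\C^{(1)},\dots,\C^{(k)}$ kept at the sink, by decreasing weight. If there are fewer than $k$, output all of them.
\end{itemize}

Let $\C$ be an admissible path which is not among the first $i$ outputs. We claim that
\begin{equation}
p(\C)\le\e^{2\eps}p(\C^{(i)})\,.
\label{rank}
\end{equation}
For $n<\ell$ this follows from (\ref{fact}). For $n\ge\ell$, (F1) gives $p(\C)\le\Lambda^n/n!\le2^{-n}\le q$. Deleting simple cycles from $\C$ one at a time keeps it admissible and removes at most $N$ states per step, until at most $N$ states are left. So there are $k$ admissible paths with at most $kN$ states each. By (F1) each has probability at least $q$. Hence there are $k$ outputs, all of probability at least $\e^{-2\eps}q$, and (\ref{rank}) holds again.

Now let $S$ be the output, and let $\Delta(S)$ be the total probability of the admissible paths outside $S$. For any other set $S'$ of $k$ admissible paths, pair the paths in $S'\setminus S$ with those in $S\setminus S'$ and apply (\ref{rank}). This gives
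\begin{equation}
\Delta(S)\le\e^{2\eps}\Delta(S')\,.
\label{trunc}
\end{equation}
Since $\ell$ is polynomial in $I$, $k$ and $\Lambda\tau$, we have shown:

\medskip\noindent
{\bf Result B.} {\em In time ${\rm poly}(I,k,\Lambda\tau)\,\e^{O(L^2)}$ one can list $k$ admissible paths (or all, if there are fewer) which satisfy (\ref{rank}) against admissible paths of every length. The error of truncating the path integral to them is at most $\e^{2\eps}$ times that of the best truncation to $k$ paths.}
\medskip

A polynomial dependence on $\Lambda\tau$ cannot be avoided if the paths are written out. For two states with both rates equal to $\Lambda$, the most probable path already has about $\Lambda\tau$ transitions.

\section*{The minimal size of a factorization}

We show next that the factor $\e^{O(L^2)}$ in Result A is necessary.

\medskip\noindent
{\bf Result C.} {\em There is a constant $c_0>0$ such that, for every sufficiently small $\eps$, some master equation with $N\le1/\eps$ and $\Lambda\tau=O(L)$, and some $\ell=O(L)$, admit no $\eps$-factorization with fewer than $\e^{c_0L^2}$ nodes.}
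\medskip

In this example $(N\ell)^{O(1)}=\e^{O(L)}$, so the polynomial factor cannot account for the size.

Let $R:=\lfloor\eps^{-1/3}\rfloor$, $\eta:=1/R$, and $r:=\lfloor c_1L\rfloor$ with a small constant $c_1$. The system has $2r$ layers and one absorbing state after the last layer. Each layer has $R$ states, indexed by $y\in\{0,\eta,\dots,1-\eta\}$. In layers $i$ and $r+i$ (where $1\le i\le r$) the state $y$ has total rate $r+2-i-\eta y$. The system starts uniformly in the first layer and always jumps uniformly into the next one. We take $\tau=1$ and $\ell=2r$.

A path ending in the last layer is a pair $(y,z)$ of grid points in $[0,1)^r$. By (\ref{path}) and (F1), its probability is a product of one-state factors times $\e^{\Phi(y,z)}$, where
\begin{equation}
\Phi(y,z):=\ln F(\xi+\eta y,\,\xi+\eta z)\,,\qquad\xi:=(1,\dots,r)\,.
\end{equation}
Let $H$ be the $r\times r$ matrix of the mixed second derivatives of $\ln F$ at $(\xi,\xi)$, with one variable taken from each half. \textsc{Taylor}'s formula and (F2) give
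\begin{equation}
\Phi(y,z)-\Phi(y,z')-\Phi(y',z)+\Phi(y',z')=\eta^2(y-y')^{\rm tr}H(z-z')+O(\eta^3)\,.
\label{cross}
\end{equation}

Take a node of an $\eps$-factorization. Let $A$ be the set of first halves $y$ spelled from the source to this node, and $B$ the set of second halves $z$ spelled from there to the sink. The rectangles $A\times B$ of all nodes cover all pairs. On one rectangle the route weight is a function of $y$ times a function of $z$. So the left side of (\ref{cross}) has modulus at most $4\eps\le4\eta^3$, and
\begin{equation}
(y-y')^{\rm tr}H(z-z')=O(\eta)\qquad\text{for }y,y'\in A\,,\quad z,z'\in B\,.
\label{rect}
\end{equation}
By (F2) this remains true when each grid point $y$ is replaced by the cube $y+[0,\eta]^r$, and likewise for $z$. The enlarged rectangles cover $[0,1]^{2r}$.

For a nonempty enlarged rectangle, choose $y^0,\dots,y^r\in A$ so that the matrix $U$ with columns $y^i-y^0$ has maximal $|\det U|$. By \textsc{Cramer}'s rule $A\subset y^0+U[-1,1]^r$, so ${\rm vol}\,A\le2^r|\det U|$. Define $V$ from $B$ in the same way. All entries of $U^{\rm tr}HV$ are $O(\eta)$ by (\ref{rect}). Hence
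\begin{equation}
{\rm vol}\,(A\times B)\le\frac{4^r\,r!\,[O(\eta)]^r}{|\det H|}\,.
\label{vol}
\end{equation}

It remains to bound $|\det H|$ from below. Put $\omega(u):=\prod_{i=1}^r(u-i)$, $F_0:=F(\xi,\xi)$, $g_0:=1$, $g_i:=1/(u-i)$, and
\begin{equation}
G_{ij}:=\frac1{2\pi\ii}\oint du\;\frac{\e^ug_ig_j}{\omega^2}\qquad(0\le i,j\le r)\,.
\end{equation}
Differentiating (\ref{F}) gives $H_{ij}=G_{ij}/F_0-G_{i0}G_{0j}/F_0^2$ and $G_{00}=F_0$. Therefore $\det H=\det G/F_0^{r+1}$. The coefficient matrix of the polynomials $\omega g_0,\dots,\omega g_r$ has determinant $\pm\prod_{k<r}k!$, the \textsc{Vandermonde} determinant of $1,\dots,r$. Passing to the monomial basis and reversing the order of the rows, we find
\begin{equation}
|\det G|=\Big(\prod_{k<r}k!\Big)^2\,
\bigg|\det\bigg(\sum_{l\ge0}\frac{h_{l-i}}{(3r-1+l-j)!}\bigg)_{i,j=0}^r\bigg|\,,
\end{equation}
where $\sum_lh_lz^l=\prod_{i=1}^r(1-iz)^{-4}$ and $h_l:=0$ for $l<0$.

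The \textsc{Toeplitz} matrices formed from the \textsc{Taylor} coefficients of $\e^z$, or of a finite product of factors $(1-az)^{-1}$ with $a\ge0$, have only nonnegative minors \cite[Ch.~8]{Kar}. So all terms in the \textsc{Cauchy-Binet} expansion of the last determinant are nonnegative. We keep the term with $l=0,\dots,r$. Its first factor is triangular with unit diagonal. Its second factor reduces to a \textsc{Vandermonde} determinant after multiplying row $l$ by $(3r-1+l)!$, and equals $\prod_{k=0}^rk!/(3r-1+k)!$. With $F_0\le\e^r/(2r-1)!$ from (F1) we arrive at
\begin{equation}
|\det H|\ge\Big(\prod_{k<r}k!\Big)^2\prod_{k=0}^r\frac{k!\,(2r-1)!}{\e^r\,(3r-1+k)!}\ge\e^{-O(r^2)}\,.
\end{equation}
The last step uses $\ln k!=k\ln r+O(r)$ for $0\le k\le4r$. The coefficients of $\ln r$ add up to $r(r-1)-r(r+1)=-2r$.

By (\ref{vol}), the number of nodes is at least $\eta^{-r}\e^{-O(r^2)}=\e^{rL/3-O(r^2)}$. For small $c_1$ this proves Result C.

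\section*{Limits of computational methods}

Result C leaves open whether dominant paths can be found faster in some other way. The {\em exponential time hypothesis} asserts that 3-SAT cannot be solved in time subexponential in the number of variables. By the sparsification lemma \cite{IPZ} it excludes the time $\e^{o(\nu)}$ for formulas with $\nu$ clauses.

\medskip\noindent
{\bf Result D.} {\em Finding a most probable path is NP-hard, even if $\Lambda\tau\le N$. Under the exponential time hypothesis, no algorithm finds a path within a factor $\e^{\eps}$ of the maximum in time ${\rm poly}(I,\Lambda\tau)\,\e^{o(L^2/\ln L)}$. In particular, none is polynomial in $1/\eps$. Both statements hold with a free or a prescribed final state.}
\medskip

We will find directions in which the coupling between the states of a path is strictly concave, and use them to enforce linear equations.

{\em An inequality for polynomials.} Define polynomials $q_k$ by $\sum_kq_k(v)a^k/k!=\e^{av+a^2/2}$. For a real polynomial $g=\sum_kc_kq_k$ put $\|g\|_*^2:=\sum_kk!\,c_k^2$. Let $g$ be odd and of degree less than $r$, let $m\ge1000r^3$, and put $P(u):=g\big((u-m)/\sqrt m\,\big)$. We claim that
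\begin{equation}
\Big(1+\frac d{du}\Big)^mP^2\,\Big|_{u=\zeta}\le-\frac12\|g\|_*^2\qquad\text{for }0\le\zeta\le1\,.
\label{neg}
\end{equation}
Let $D:=d/dv$ and $J[g]:=(\e^{-D^2/2}g)(0)$. Since $\e^{aD}$ is the shift by $a$, the left side equals $J[\e^{\chi(D)}g^2]$ with
\begin{equation}
\chi(D):=\frac{\zeta D}{\sqrt m}+\sum_{k\ge3}\frac{(-1)^{k-1}}k\,m^{1-k/2}D^k\,.
\end{equation}
All these series terminate on polynomials. From $J[\e^{av+a^2/2}\e^{a'v+a'^2/2}]=\e^{-aa'}$ we get $J[q_kq_l]=(-1)^kk!\,\delta_{kl}$. Thus $|J[g_1g_2]|\le\|g_1\|_*\|g_2\|_*$ in general, and $J[g^2]=-\|g\|_*^2$ for odd $g$.

Since $Dq_k=kq_{k-1}$, the operator $D$ has norm at most $\sqrt r$ on polynomials of degree less than $r$. \textsc{Leibniz}'s rule now gives $|J[D^kg^2]|\le X^k\|g\|_*^2$ with $X:=2\sqrt r$. Replacing $D$ by $X$ and all coefficients by their moduli bounds $\chi$ by $(X+X^3)/\sqrt m<1/3$. So the left side of (\ref{neg}) is at most $[-1+(\e^{1/3}-1)]\|g\|_*^2$, which proves the claim.

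{\em Linear equations.} Take a formula with $\nu$ clauses of three literals each. Introduce a reference sign $s_*$, one sign for each variable, and two signs $s',s''$ for each clause. A literal gets the sign of its variable, reversed if it is negated, and counts as true if this sign equals $s_*$. A clause with literal signs $l_1,l_2,l_3$ is true exactly if
\begin{equation}
l_1+l_2+l_3+s'+s''-s_*=0
\label{clause}
\end{equation}
for some $s',s''\in\{\pm1\}$.

Let $d\ge2$ be the least integer with $d\lceil d\ln d\rceil\ge\nu$. Divide the equations into $d$ groups of at most $\lceil d\ln d\rceil$, and add those of each group with the multipliers $1,7,7^2,\dots$. The left sides of (\ref{clause}) are integers of modulus at most six, so such a sum vanishes only if all its terms do. We obtain $M\le5\nu+1$ vectors $v_j\in\mathbb Z^d$ with entries of modulus $\e^{O(d\ln d)}$. The formula is satisfiable exactly if
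\begin{equation}
\sum_{j=1}^Ms_jv_j=0
\label{part}
\end{equation}
has a solution $s\in\{\pm1\}^M$.

{\em The master equation.} Put $r:=2d$, $\xi_i:=i/r$, and now $\omega(u):=\prod_{i=1}^r(u-\xi_i)$. Let $m$ be the least perfect square with $m\ge1000r^3$ and $m>(M+2)r$. Set $n:=m-2r$ and $W:=50n$. Define polynomials $P_j$ and rational numbers $y_{ji}$ by
\begin{equation}
P_j(u):=\sum_{k=1}^dv_{jk}\,q_{2k-1}\Big(\frac{u-m}{\sqrt m}\Big)\,,\qquad
\frac{P_j(u)}{\omega(u)}=\sum_{i=1}^r\frac{y_{ji}}{u-\xi_i}\,.
\end{equation}
We have $y_{ji}=P_j(\xi_i)/\omega'(\xi_i)$, $|\omega'(\xi_i)|\ge r^{-r}$, $|q_k(v)|\le(|v|+k)^k$, and $m=d^{O(1)}$. Therefore $Y:=\max(1,\max|y_{ji}|)=\e^{O(d\ln d)}$. Put $\eta:=m^{-2r}/(c_2MY^3)$ with a large integer constant $c_2$, and take $\tau=1$.

The system starts at the beginning of a line of $n-Mr$ states of total rate $W$. It then passes through $M$ blocks. Block $j$ consists of two parallel lines $s_j=\pm1$ of $r$ states each. They are entered with probabilities $\beta_j(s_j)\in[1/3,2/3]$, which are fixed below. The $i$th state of line $s_j$ has total rate $W-\xi_i-s_j\eta y_{ji}$. The last block leads to a state $x_*$, which belongs to a complete graph of $W+1$ states with all rates equal to one.

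All total rates lie in $[W-2,W]$. By (F1), a path with $k$ transitions has a probability between $1$ and $\e^2$ times $\e^{-W}w(\C)/k!$. One more transition multiplies this expression by at least $(W-2)/(3n)>\e^2$ if $k<n$, and by $1/(k+1)<\e^{-2}$ if $k\ge n$. So any path can be improved, by extending or shortening it, to one with exactly $n$ transitions. These paths $\C_s$ end in $x_*$ and are indexed by $s\in\{\pm1\}^M$.

{\em The path probabilities.} Let $z^0$ consist of $M$ copies of $\xi_1,\dots,\xi_r$ and $n+1-Mr$ zeros, and write
\begin{equation}
\langle g\rangle:=\frac1{2\pi\ii\,F(z^0)}\oint\frac{\e^ug(u)\,du}{\prod_k(u-z^0_k)}\,,\qquad P_s:=\sum_js_jP_j\,.
\end{equation}
By (F1), $p(\C_s)$ is $\e^{-W}w(\C_s)$ times the value of $F$ at the point where the copy of $\xi_i$ in block $j$ is displaced by $s_j\eta y_{ji}$. Differentiating (\ref{F}) twice and using (F2), we obtain
\begin{align}
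\ln p(\C_s)={}&\text{const}+\sum_j\ln\Big[\beta_j(s_j)\,\e^{s_j\eta\langle P_j/\omega\rangle}\prod_i(W-\xi_i-s_j\eta y_{ji})\Big]\nonumber\\
&+\frac{\eta^2}2\Big[\Big\langle\frac{P_s^2}{\omega^2}\Big\rangle-\Big\langle\frac{P_s}\omega\Big\rangle^2+\sum_{j,i}y_{ji}^2\Big\langle\frac1{(u-\xi_i)^2}\Big\rangle\Big]+O(\eta^3Y^3)\,.
\label{expand}
\end{align}
The double sum does not depend on $s$. We choose rational $\beta_j(\pm1)$ so that the $j$th logarithm takes the same value for both signs, up to $\eta^3$. Since $|\langle P_j/\omega\rangle|\le Y$ by (F2), the required ratio of the two probabilities is $\e^{O(r\eta Y)}$, and they do lie in $[1/3,2/3]$. They can be computed in polynomial time by (F3), because $\langle1/(u-\xi_i)\rangle=F(z^0,\xi_i)/F(z^0)$. Then (\ref{expand}) becomes
\begin{equation}
\ln p(\C_s)=\text{const}+\frac{\eta^2}2\Big[\Big\langle\frac{P_s^2}{\omega^2}\Big\rangle-\Big\langle\frac{P_s}\omega\Big\rangle^2\Big]+O(M\eta^3Y^3)\,.
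\label{final}
\end{equation}

If $s$ solves (\ref{part}), then $P_s=0$ and the bracket vanishes. Otherwise $P_s$ comes from an odd polynomial $g$ with integer coefficients $c_k$, not all zero, so $\|g\|_*\ge1$. The number $F(z^0)\langle P_s^2/\omega^2\rangle$ is a divided difference of $\e^uP_s^2$ at $m+1$ points of $[0,1]$. By the mean value theorem for divided differences \cite{dB}, it equals the $m$th derivative at some $\zeta\in[0,1]$ divided by $m!$. This derivative is $\e^\zeta$ times the left side of (\ref{neg}). With $F(z^0)\le\e/n!$ we conclude
\begin{equation}
\Big\langle\frac{P_s^2}{\omega^2}\Big\rangle\le-\frac{n!}{2\e\,m!}\le-\frac{m^{-2r}}6\,.
\end{equation}

For large $c_2$, (\ref{final}) therefore shows that $\ln p(\C_s)$ is larger for any solution than for any non-solution, by at least $\eta^2m^{-2r}/24$. With $\eps:=\eta^2m^{-2r}/25$, any path within a factor $\e^\eps$ of the maximum yields a solution of (\ref{part}) whenever there is one. The construction takes time polynomial in $\nu$, and $\Lambda\tau=W\le N$, which proves NP-hardness. Finally, $L=\Theta(d\ln d)$ gives $L^2/\ln L=\Theta(d^2\ln d)=\Theta(\nu)$. This completes the proof of Result D.

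\section*{Conclusions and outlook}

The contracted path integral can be factorized term by term, with a relative error that is uniform in the rates and in the rarity of the path. The price of the accuracy $\eps$ is a factor $\exp[\Theta(\ln^2(1/\eps))]$ in the size of the representation. For fixed accuracy, the dominant paths and a nearly optimal truncation are found in time polynomial in the input size, the number of paths and $\Lambda\tau$, although the exact problem is NP-hard.

These are worst case results. The constants in Result A have not been optimized, and we make no claim about practical running times. A factor $\ln\ln(1/\eps)$ remains between the exponents of Results B and D. It is also open whether a dominant path, given in compressed form, can be found in time polynomial in $\ln(\Lambda\tau)$, and how far the factorization extends to master equations with memory.

\end{document}
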